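# Measures of dependence between strong mixing and absolute regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real Banach space $B$ defines a measure of dependence $R^B$ between two $\sigma$-fields, namely the largest covariance of a bounded $B$-valued and a bounded $B^*$-valued random variable. It is known that $R^B$ is equivalent to the strong mixing coefficient $\alpha$ for Hilbert spaces, and to the absolute regularity coefficient $\beta$ for $B=\ell^1$. A question going back to Bradley, Bryc and Janson (1987) asks whether one of these two cases always occurs. It is shown that the answer is negative. Ordered by domination, the measures $R^B$ contain a copy of the subsets of $\mathbb N$ modulo finite sets. In particular, they define continuum many pairwise incomparable mixing conditions for stationary sequences. The spaces used are isomorphic to uniformly convex spaces, and the Euclidean distortion of their $n$-dimensional subspaces may grow arbitrarily slowly. The spaces for which $R^B$ is equivalent to $\beta$ are identified, and a nonreflexive space is exhibited for which $R^B$ is equivalent to $\alpha$. The main tool is a norm built from a regular graph of large girth.

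## 1. Introduction

Let $\mathcal A$ and $\mathcal B$ be sub-$\sigma$-fields of a probability space, and let $B\ne\{0\}$ be a real Banach space with dual $B^*$. Put

$$
R^B(\mathcal A,\mathcal B):=\sup\big|\mathbb E\langle X,Y\rangle-\langle \mathbb EX,\mathbb EY\rangle\big|. \tag{1}
$$

Here $X$ runs through the simple $\mathcal A$-measurable random variables in the unit ball of $B$, and $Y$ through the simple $\mathcal B$-measurable random variables in the unit ball of $B^*$. Thus $R^B$ is the best constant in the covariance inequality for bounded $B$-valued random variables. Such inequalities are a basic tool for limit theorems under weak dependence, so one would like to know which mixing coefficient controls (1). One always has $4\alpha\le R^B\le2\beta$, where $\alpha$ and $\beta$ are the coefficients of strong mixing and of absolute regularity.

Two measures of dependence are called equivalent if each is small whenever the other is sufficiently small. Dehling and Philipp [5, Lemma 2.2] showed that $R^B$ is equivalent to $\alpha$ when $B$ is a Hilbert space. Bradley, Bryc and Janson [4, Theorem 3.1] showed that $R^B=2\beta$ for $B=\ell^1$, $\ell^\infty$ and $c_0$. Their work led to the following problem, which is Question 1 in Bradley's survey [3, Section 1.2], where $R^B$ is denoted by $R^B_{\infty,\infty}$:

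> Is $R^B$ equivalent to one of $\alpha$ and $\beta$ for every nontrivial real Banach space $B$?

Bradley proved that the answer is affirmative if one considers only pairs of $\sigma$-fields for which the ratios $\mathbb P[A\cap A']/(\mathbb P[A]\mathbb P[A'])$, $A\in\mathcal A$, $A'\in\mathcal B$, are bounded by a fixed constant; see [3, Section 1.2]. We know of no solution without this restriction.

In this article we answer the question in the negative, and show that the number of equivalence classes is far from two. In Section 2 we state the main result: the subsets of $\mathbb N$, ordered by inclusion modulo finite sets, embed into the measures $R^B$, ordered by domination. This already happens among spaces that are as close to Hilbert space as we please. We also show that inequivalent measures define different mixing conditions for stationary sequences. Section 3 concerns the two classical cases. There we identify the spaces in the class of $\beta$ and exhibit a nonreflexive space in the class of $\alpha$. Hence the existence of an equivalent uniformly convex norm is neither necessary nor sufficient for a covariance inequality in terms of $\alpha$. The proofs are given in Sections 4–7, and some standard facts are collected in the appendices.

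The closest work in Banach space theory is Pisier's study [14] of vector-valued extensions of operators with small $L^2$-norm, and the related theory of nonlinear spectral gaps [12]. It is important that the kernels in (1) are of a special kind: each is a joint distribution minus the product of its marginals. Obstructions that rely on arbitrary signed kernels therefore need not apply to $R^B$; see Remark 3.4.

## 2. Domination and a hierarchy theorem

Recall that

$$
\alpha(\mathcal A,\mathcal B):=\sup_{A\in\mathcal A,\,A'\in\mathcal B}\big|\mathbb P[A\cap A']-\mathbb P[A]\mathbb P[A']\big|,
$$

$$
\beta(\mathcal A,\mathcal B):=\sup\frac12\sum_{i,j}\big|\mathbb P[A_i\cap A'_j]-\mathbb P[A_i]\mathbb P[A'_j]\big|,
$$

where the second supremum ranges over finite partitions $(A_i)\subset\mathcal A$ and $(A'_j)\subset\mathcal B$. The maximal correlation $\rho(\mathcal A,\mathcal B)$ is the supremum of $|\operatorname{Corr}(f,g)|$ over $f\in L^2(\mathcal A)$ and $g\in L^2(\mathcal B)$. For random variables $U,V$ we write $R^B(U,V)$ for $R^B(\sigma(U),\sigma(V))$, and similarly for the other coefficients.

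**Definition 2.1 (Domination).** For two measures of dependence $r$ and $s$ we write $r\preceq s$ if for every $\varepsilon>0$ there is some $\delta>0$ such that

$$
s(\mathcal A,\mathcal B)\le\delta\quad\Longrightarrow\quad r(\mathcal A,\mathcal B)\le\varepsilon
$$

for all pairs of $\sigma$-fields on all probability spaces. We call $r$ and $s$ *equivalent*, and write $r\sim s$, if $r\preceq s$ and $s\preceq r$.

By Lemma A.1, the equivalence class of $R^B$ does not change when $B$ is given an equivalent norm.

For a finite-dimensional normed space $F$, let $d(F)$ be the least $D$ for which there is a Euclidean norm $|\cdot|$ on $F$ with $|x|\le\|x\|\le D|x|$. Put

$$
d_n(B):=\sup\{d(F):F\subset B\text{ a subspace},\ \dim F\le n\}.
$$

**Theorem 2.2 (Hierarchy theorem).** *Let $\omega:\mathbb N\to[6,\infty)$ satisfy $\omega(n)\to\infty$. Then there is a family $(B_S)_{S\subset\mathbb N}$ of separable real Banach spaces with the following properties.*

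(a) *Each $B_S$ is isomorphic to a uniformly convex space, and $d_n(B_S)\le\omega(n)$ for all $n$.*

(b) *$R^{B_S}\preceq R^{B_T}$ holds if and only if $S\setminus T$ is finite.*

(c) *If $S$ is infinite, then $R^{B_S}$ is equivalent neither to $\alpha$ nor to $\beta$.*

The proof is given in Section 4. Part (c) answers the question from the introduction. Applying (b) to an almost disjoint family of infinite sets, and to the Dedekind cuts of an enumeration of $\mathbb Q$, we obtain the following corollary.

**Corollary 2.3.** *Among the measures $R^B$ with $B$ separable and uniformly convex, there are continuum many that are pairwise incomparable, and there is a chain order-isomorphic to $\mathbb R$. All of these lie strictly between $\alpha$ and $\beta$.*

**Remark 2.4.** The assumption $\omega(n)\to\infty$ cannot be dropped. If $D:=\sup_nd_n(B)$ is finite, then Lemma A.1 gives $R^B\le8D\alpha$. So boundedness is the only growth condition on $d_n(B)$ that guarantees $R^B\sim\alpha$.

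For a strictly stationary sequence $(\xi_t)_{t\in\mathbb Z}$ put

$$
R^B(n):=R^B\big(\sigma(\xi_t:t\le0),\,\sigma(\xi_t:t\ge n)\big).
$$

We call the sequence *$R^B$-mixing* if $R^B(n)\to0$. For $B=\mathbb R$ this is strong mixing, and for $B=\ell^1$ it is absolute regularity. If $R^{B'}\preceq R^B$, then $R^B$-mixing clearly implies $R^{B'}$-mixing. The converse holds in a strong form.

**Theorem 2.5 (Separation of mixing conditions).** *Assume that $R^{B'}\preceq R^B$ fails. Then there is some $\varepsilon>0$ with the following property. For every sequence $(c_n)$ of positive numbers there is a strictly stationary real-valued sequence such that*

$$
R^B(n)\le c_n\quad\text{and}\quad R^{B'}(n)\ge\varepsilon\qquad\text{for all }n\in\mathbb N.
$$

The proof is given in Section 5. Together with Corollary 2.3, the theorem yields continuum many pairwise incomparable mixing conditions strictly between strong mixing and absolute regularity. No assumption of a positive mixing rate, however fast, makes one of them imply another.

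## 3. Examples

### 3.1. Spaces in the class of $\beta$

A space $B$ *contains the $\ell^1_n$ uniformly* if for all $n\in\mathbb N$ and $\varepsilon>0$ there is a linear map $u:\ell^1_n\to B$ with $\|x\|_1\le\|ux\|\le(1+\varepsilon)\|x\|_1$. The next result is a short consequence of the argument of [4] and a theorem of Pisier [13]. It is needed for Theorem 2.2(c).

**Theorem 3.1 (The class of $\beta$).** *If $B$ contains the $\ell^1_n$ uniformly, then $R^B=2\beta$. Otherwise $R^B$ is not equivalent to $\beta$.*

The proof is given in Section 6.

**Remark 3.2.** In view of Theorem 3.1, the question of [3, 4] amounts to asking whether $R^B\sim\alpha$ for every space that does not contain the $\ell^1_n$ uniformly.

### 3.2. A nonreflexive space in the class of $\alpha$

For a finitely supported real sequence $x=(x_i)_{i\ge1}$ and a set $I\subset\mathbb N$, write $x(I):=\sum_{i\in I}x_i$. For $t\in\mathbb N$, let $v_t(x)$ be the maximum of $\sum_s|x(I_s)|$ over all families of at most $t$ disjoint intervals $I_s$. Let $W$ be the completion of the finitely supported sequences under the norm

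$$
\|x\|_W:=\Big(\sum_{k\ge0}2^{-k}\,v_{2^k}(x)^2\Big)^{1/2}. \tag{2}
$$

Up to equivalence of norms, this is one of the interpolation spaces of Pisier and Xu [16], written in terms of increments. We will only use the definition (2).

**Theorem 3.3 (A nonreflexive space in the class of $\alpha$).** *The space $W$ is not reflexive, and for every $L\in\mathbb N$*

$$
R^W\le1000\,\big(L\,2^{L/2}\alpha+2^{-L/2}\big). \tag{3}
$$

*In particular, $R^W\sim\alpha$.*

The proof is given in Section 7.

**Remark 3.4.** Consider operators $T$ that are contractions on $L^1$ and $L^\infty$. Pisier [14] calls $B$ *uniformly curved* if the norm of $T\otimes\mathrm{id}$ on $L^2(B)$ tends to zero with the norm of $T$ on $L^2$, uniformly in $T$. He shows that such spaces are superreflexive. One might therefore hope to answer the question of [3, 4] with a nonreflexive space that does not contain the $\ell^1_n$ uniformly. Theorem 3.3 shows that this fails for the standard example $W$.

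Conversely, the proof of Theorem 2.2 uses pairs $(U,V)$ with small maximal correlation. Applied to the operators $f(U)\mapsto\frac12(\mathbb E[f(U)\mid V]-\mathbb Ef(U))$, it shows that $B_S$ is not uniformly curved when $S$ is infinite. We do not have a geometric description of all spaces with $R^B\sim\alpha$.

## 4. Proof of Theorem 2.2

We first recall two known results.

**Theorem 4.1 (Lubotzky, Phillips and Sarnak [11]).** *Let $p\equiv1\pmod4$ be a prime. There are finite connected bipartite $(p+1)$-regular graphs of arbitrarily large girth whose adjacency eigenvalues other than $\pm(p+1)$ have modulus at most $2\sqrt p$.*

**Theorem 4.2 (Lewis [10]).** *If $2<q<\infty$ and $F$ is a subspace of $\ell^q$ with $\dim F\le n$, then $d(F)\le n^{1/2-1/q}$.*

The core of the proof is the following finite-dimensional construction.

**Proposition 4.3.** *Let $\Delta=p+1$ for a prime $p\equiv1\pmod4$, and let $n\in\mathbb N$. There are a finite-dimensional normed space $Z$ and finite-valued random variables $U,V$ such that*

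$$
d(Z)\le\sqrt\Delta,\qquad d_n(Z)\le6,\qquad\rho(U,V)\le\frac2{\sqrt\Delta},\qquad R^Z(U,V)\ge\frac12.
$$

We prove the proposition in Steps 1–3 and deduce the theorem in Steps 4 and 5. The adjacency matrix of a rooted tree factors through Hilbert space with bounded norm, because each vertex has at most one parent. This device is classical in the theory of Schur multipliers on trees; cf. [2]. A finite regular graph cannot be oriented in this way, so we take a maximum over partial orientations and show that they nearly agree. Gluing finite-dimensional spaces whose exponents tend to $2$ is a technique known from Johnson's construction [8].

*Step 1. The space and the random variables.* Choose $q>2$ with $n^{1/2-1/q}\le2$, and define $\eta>0$ by

$$
(\Delta\eta)^{q-2}=\Delta^{-1}. \tag{4}
$$

By Theorem 4.1 we may fix a $\Delta$-regular bipartite graph with the stated spectral property and with

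$$
\text{girth}>\max\{4,\ 2\Delta n\eta^{-2}\}. \tag{5}
$$

Let $I$ and $J$ be its two vertex classes, let $N:=|I|=|J|$, and let $\Gamma(j)\subset I$ be the set of neighbours of $j\in J$. Since there are no $4$-cycles, $N\ge1+\Delta(\Delta-1)\ge2\Delta$.

A *selection* on a set $Q\subset J$ is a family $C=(C_j)_{j\in Q}$ of pairwise disjoint sets such that

$$
C_j\subset\Gamma(j)\quad\text{and}\quad|\Gamma(j)\setminus C_j|\le1\qquad\text{for all }j\in Q.
$$

For $x\in\mathbb R^I$ put $T_Cx:=(x(C_j))_{j\in Q}$, where $x(C_j):=\sum_{i\in C_j}x_i$. Let $Z$ be $\mathbb R^I$ with the norm

$$
\|x\|:=\max\Big\{\|x\|_2,\ \max_C\|T_Cx\|_q\Big\},
$$

where $C$ ranges over all selections on all subsets of $J$. By the Cauchy–Schwarz inequality and disjointness,

$$
\|T_Cx\|_q^2\le\|T_Cx\|_2^2\le\Delta\|x\|_2^2. \tag{6}
$$

Hence $d(Z)\le\sqrt\Delta$.

Let $(U,V)\in I\times J$ be a uniformly chosen edge. Both marginals are uniform, and $\rho(U,V)$ is the second singular value of the biadjacency matrix divided by $\Delta$. So $\rho(U,V)\le2/\sqrt\Delta$.

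Each unit vector $e_i$ has $\|e_i\|=1$, because $i$ belongs to at most one set of a selection. The functional $y_j:x\mapsto x(\Gamma(j))$ has norm at most $1$, because the single set $\Gamma(j)$ is a selection on $\{j\}$. Since $\langle e_i,y_j\rangle$ is the indicator of adjacency,

$$
R^Z(U,V)\ge\mathbb E\langle e_U,y_V\rangle-\langle\mathbb Ee_U,\mathbb Ey_V\rangle=1-\frac\Delta N\ge\frac12.
$$

*Step 2. Two properties of selections.* First, every set $Q\subset J$ with $2|Q|$ less than the girth carries a selection. Indeed, the edges incident to $Q$ form a forest, since a cycle among them would have length at most $2|Q|$. Root each tree of this forest, and let $C_j$ be the set of children of $j$. These sets are disjoint, and $\Gamma(j)\setminus C_j$ contains at most the parent of $j$.

Second, if $C$ and $C'$ are selections on $Q$ and $Q'$, then

$$
\big\|\big(x(C_j)-x(C'_j)\big)_{j\in Q\cap Q'}\big\|_q\le2\|x\|_2\qquad\text{for all }x\in\mathbb R^I. \tag{7}
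$$

To see this, write $x(C_j)-x(C'_j)=x(C_j\setminus C'_j)-x(C'_j\setminus C_j)$. The sets $C_j\setminus C'_j$ are pairwise disjoint and have at most one element each. Hence the vector $(x(C_j\setminus C'_j))_j$ has $\ell^2$-norm at most $\|x\|_2$. The same holds with $C$ and $C'$ interchanged, and (7) follows.

*Step 3. Subspaces of dimension at most $n$.* Let $F\subset Z$ be such a subspace. Choose a basis $(f_s)$ of $F$ that is orthonormal in $\ell^2(I)$, and put $w_i:=(\sum_sf_s(i)^2)^{1/2}$. Then

$$
\sum_iw_i^2\le n\qquad\text{and}\qquad|x_i|\le w_i\|x\|_2\quad\text{for all }x\in F,\ i\in I.
$$

Let $Q_0$ be the set of all $j\in J$ that have a neighbour $i$ with $w_i>\eta$. Then $|Q_0|\le\Delta n\eta^{-2}$. By (5) and Step 2, there is a selection $C^0$ on $Q_0$.

Let $x\in F$, and let $C$ be any selection, on a set $Q$ say. For $j\in Q\setminus Q_0$ we have $|x(C_j)|\le\Delta\eta\|x\|_2$. By (6) and (4),

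$$
\sum_{j\in Q\setminus Q_0}|x(C_j)|^q\le(\Delta\eta\|x\|_2)^{q-2}\,\Delta\|x\|_2^2=\|x\|_2^q.
$$

On $Q\cap Q_0$ we compare $C$ with $C^0$ by means of (7). Altogether we get $\|T_Cx\|_q\le3\|x\|_2+\|T_{C^0}x\|_q$, and therefore

$$
\max\{\|x\|_2,\|T_{C^0}x\|_q\}\le\|x\|\le3\|x\|_2+\|T_{C^0}x\|_q\qquad\text{for all }x\in F. \tag{8}
$$

Theorem 4.2, applied to $T_{C^0}F$, gives a Hilbertian seminorm $h$ on $F$ with $h(x)\le\|T_{C^0}x\|_q\le2h(x)$. For the Euclidean norm $|x|:=(\|x\|_2^2+h(x)^2)^{1/2}$, inequality (8) yields

$$
|x|/\sqrt2\le\|x\|\le\sqrt{13}\,|x|\qquad\text{for all }x\in F.
$$

Hence $d(F)\le\sqrt{26}<6$. This proves Proposition 4.3.

*Step 4. The spaces $B_S$.* Replacing $\omega(n)$ by $\min\{\omega(n),6+\sqrt{\log n}\}$, we may assume $\omega(n)=o(\log n)$. Put $\Delta_0:=N_0:=1$. For $k=1,2,\ldots$ we make the following choices, in this order:

1. a degree $\Delta_k$ as in Proposition 4.3, with $\Delta_k\ge4k^2\max\{36,\Delta_{k-1}\}$;
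2. an integer $n_k\ge\max_{m<k}N_m$ such that $\omega(n)\ge\sqrt{\Delta_k}$ for all $n>n_k$;
3. a space $Z_k$ and a pair $(U_k,V_k)$ given by Proposition 4.3 for $\Delta_k$ and $n_k$. We let $N_k$ be the number of values of $U_k$.

For $S\subset\mathbb N$, let $B_S$ be the $\ell^2$-sum of $\mathbb R$ and the spaces $Z_k$, $k\in S$.

A subspace of $B_S$ of dimension at most $n$ is contained in the $\ell^2$-sum of its projections onto the summands. Each projection has dimension at most $n$. An $\ell^2$-sum of Euclidean norms is Hilbertian, so

$$
d_n(B_S)\le\max\big(\{6\}\cup\{\sqrt{\Delta_k}:k\in S,\ n_k<n\}\big). \tag{9}
$$

By the choice of $n_k$, the right-hand side is at most $\omega(n)$. Together with Lemma B.1, this proves (a).

*Step 5. Domination.* If $m\in S$, then $Z_m$ is a subspace of $B_S$. So Lemma A.1(ii) gives

$$
R^{B_S}(U_m,V_m)\ge1/2\qquad(m\in S). \tag{10}
$$

Now let $m\notin T$. Since $n_k\ge N_m$ for $k>m$, inequality (9) gives $d_{N_m}(B_T)\le\max\{6,\sqrt{\Delta_{m-1}}\}$. By Lemma A.1(iv) and the choice of $\Delta_m$,

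$$
R^{B_T}(U_m,V_m)\le\max\{6,\sqrt{\Delta_{m-1}}\}\,\frac2{\sqrt{\Delta_m}}\le\frac1m\qquad(m\notin T). \tag{11}
$$

If $S\setminus T$ is infinite, then (10) and (11) show that $R^{B_S}\preceq R^{B_T}$ fails. If $S\setminus T$ is finite, then $B_S$ is isometric to a subspace of $B_T\oplus_2F$ for some finite-dimensional space $F$. Lemma A.1 then gives

$$
R^{B_S}\le R^{B_T}+8d(F)\alpha\le(1+2d(F))\,R^{B_T}.
$$

This proves (b).

Finally, $B_\varnothing=\mathbb R$ and $R^{\mathbb R}=4\alpha$. So by (b), $R^{B_S}$ is not equivalent to $\alpha$ when $S$ is infinite. Since $d(\ell^1_n)=\sqrt n$ and $d_n(B_S)=o(\log n)$, the space $B_S$ does not contain the $\ell^1_n$ uniformly. By Theorem 3.1, $R^{B_S}$ is not equivalent to $\beta$. This proves (c). ∎

## 5. Proof of Theorem 2.5

We use the customary method of superposing independent, finitely dependent sequences. By assumption there is some $\varepsilon>0$ such that pairs of $\sigma$-fields with $R^{B'}>\varepsilon$ can have arbitrarily small $R^B$. The inequality $R^{B'}>\varepsilon$ is witnessed by simple random variables, and $R^B$ does not increase on passing to smaller $\sigma$-fields. Hence for every $m\in\mathbb N$ there are finite-valued $U_m,V_m$ with

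$$
R^{B'}(U_m,V_m)>\varepsilon,\qquad R^B(U_m,V_m)\le\frac{2^{-m}}m\min\{c_1,\ldots,c_m\}.
$$

Let $(U_{m,t},V_{m,t})$, $m\in\mathbb N$, $t\in\mathbb Z$, be independent pairs, each distributed as the corresponding pair $(U_m,V_m)$. Put

$$
\xi_t:=(U_{m,t},\,V_{m,t-m})_{m\in\mathbb N}.
$$

This sequence is strictly stationary. Its state space is a countable product of finite sets. We embed this space bimeasurably into $\mathbb R$, which leaves all $\sigma$-fields unchanged.

Fix $n\in\mathbb N$. The past $\sigma(\xi_t:t\le0)$ is generated by the $U_{m,t}$ with $t\le0$ and the $V_{m,t}$ with $t\le-m$. The future $\sigma(\xi_t:t\ge n)$ is generated by the $U_{m,t}$ with $t\ge n$ and the $V_{m,t}$ with $t\ge n-m$.

So the pair with index $(m,t)$ contributes to both $\sigma$-fields only if $n-m\le t\le0$. In that case it contributes $U_{m,t}$ to the past and $V_{m,t}$ to the future. For given $m$ there are at most $m$ such $t$, and there are none if $m<n$. Lemma A.2 yields

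$$
R^B(n)\le\sum_{m\ge n}m\,R^B(U_m,V_m)\le c_n.
$$

On the other hand, $R^{B'}(n)\ge R^{B'}(U_{n,0},V_{n,0})>\varepsilon$. ∎

## 6. Proof of Theorem 3.1

Assume first that $B$ contains the $\ell^1_n$ uniformly. Let $(A_i)_{i\le n}\subset\mathcal A$ and $(A'_j)\subset\mathcal B$ be finite partitions, and put $a_{ij}:=\mathbb P[A_i\cap A'_j]-\mathbb P[A_i]\mathbb P[A'_j]$. Let $X:=e_i\in\ell^1_n$ on $A_i$, and let $Y:=(\operatorname{sign}a_{ij})_{i\le n}\in\ell^\infty_n$ on $A'_j$. The covariance in (1) then equals $\sum_{i,j}|a_{ij}|$. Lemma A.1(ii) gives $R^B\ge2\beta$, and Lemma A.1(i) gives the reverse inequality.

Now assume that $B$ does not contain the $\ell^1_n$ uniformly. By Pisier's theorem [13], $B$ has Rademacher type $p$ for some $p>1$. Thus there is a constant $C$ such that

$$
\mathbb E\Big\|\sum_{k\le n}\epsilon_kz_k\Big\|\le Cn^{1/p}
$$

for all $z_1,\ldots,z_n$ in the unit ball, where the $\epsilon_k$ are independent symmetric signs. Let $K$ be uniform on $\{1,\ldots,n\}$ and independent of the signs. Put $U:=(K,\epsilon_K)$ and $V:=(\epsilon_1,\ldots,\epsilon_n)$. Then

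$$
\mathbb P[U=(k,s),V=v]-\mathbb P[U=(k,s)]\,\mathbb P[V=v]=\frac{s\,v_k}{2n\,2^n},
$$

so $\beta(U,V)=1/2$.

For $X=X(U)$ and $Y=Y(V)$ as in (1), put $z_k:=(X(k,1)-X(k,-1))/2$. The covariance equals $\mathbb E\langle n^{-1}\sum_k\epsilon_kz_k,\,Y\rangle$. Hence $R^B(U,V)\le Cn^{1/p-1}$. This tends to zero as $n\to\infty$, so $\beta\preceq R^B$ fails. ∎

## 7. Proof of Theorem 3.3

The unit vectors satisfy $\|e_i\|_W=\sqrt2$. The functionals $\varphi_j(x):=x([j,\infty))$ have norm at most $1$ and tend to zero pointwise on $W$, by density. A weak cluster point $z$ of $(e_i)$ would satisfy $\varphi_j(z)=1$ for all $j$. So there is no such point, and $W$ is not reflexive.

We prove (3) in four steps. The idea is to cut $\mathbb N$ into intervals adapted to the marginal laws. Then only a bounded number of scales matter, and each of them is Hilbertian.

*Step 1. Reduction.* Let $X$ and $Y$ be as in (1), and write $\alpha:=\alpha(\mathcal A,\mathcal B)$. By density we may assume that all values of $X$ are supported in $\{1,\ldots,N\}$ for some $N$. Let $Y'$ be a copy of $Y$ that is independent of $X$. For a function $\Phi$ of $(X,Y)$ put

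$$
\Lambda[\Phi]:=\mathbb E\Phi(X,Y)-\mathbb E\Phi(X,Y').
$$

If $\Phi=\langle f(X),g(Y)\rangle$ for Hilbert space valued $f$ and $g$, then Lemma A.1(iv) gives

$$
|\Lambda[\Phi]|\le8\alpha\,\sup\|f\|\,\sup\|g\|. \tag{12}
$$

Put $z:=\mathbb E[X\mid Y]-\mathbb EX$. The covariance in (1) is at most $\mathbb E\|z\|_W$ in modulus. By (2) we can write

$$
\|z\|_W=\sum_{k\ge0}b_k2^{-k/2}\langle z,y_k\rangle.
$$

Here $b_k\ge0$ and $\sum_kb_k^2\le1$, each $y_k$ is a signed sum of indicators of at most $2^k$ disjoint intervals, and all $b_k,y_k$ are functions of $Y$. Thus it suffices to bound

$$
\mathbb E\|z\|_W=\Lambda\Big[\sum_{k\ge0}b_k2^{-k/2}\langle X,y_k\rangle\Big]. \tag{13}
$$

*Step 2. Decomposition of $X$.* For every finitely supported $x$ and every $t\in\mathbb N$ there is a sequence $u$, supported in the support of $x$, with

$$
\|u\|_1\le v_t(x),\qquad v_1(x-u)\le2v_t(x)/t. \tag{14}
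$$

This is the usual computation of the $K$-functional for bounded variation; cf. [16]. Put $i_0:=0$, and let $i_s$ be the first $i>i_{s-1}$ with $|x((i_{s-1},i])|>v_t(x)/t$, as long as such an $i$ exists. This produces fewer than $t$ points $i_s$ with $s\ge1$. Let $u:=\sum_sx((i_{s-1},i_s])\,e_{i_s}$. Then $\|u\|_1\le v_t(x)$, and all partial sums of $x-u$ have modulus at most $v_t(x)/t$. This gives (14).

For $l\ge0$, let $u^l$ be the sequence obtained for $x=X$ and $t=2^l$, and put $a_l:=2^{-l/2}v_{2^l}(X)$. For $l<0$, put $u^l:=0$ and $a_l:=2^{l/2}a_0$. Then $\sum_{l\in\mathbb Z}a_l^2\le2$, and for all $l\in\mathbb Z$

$$
\|u^l\|_1\le2^{l/2}a_l,\qquad v_1(X-u^l)\le2\cdot2^{-l/2}a_l. \tag{15}
$$

In the $k$th term of (13) write

$$
X=u^{k-L}+(u^{k+L}-u^{k-L})+(X-u^{k+L}).
$$

We have $|\langle x,y_k\rangle|\le\min\{\|x\|_1,\,2^kv_1(x)\}$ for every $x$. By (15), the first and third summands therefore contribute at most

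$$
2^{-L/2}\sum_kb_k(a_{k-L}+2a_{k+L})\le5\cdot2^{-L/2}
$$

in modulus to the function inside $\Lambda$.

Put $A_k:=(a_{k+L}+a_{k-L})/(2\sqrt2)$, so that $\sum_kA_k^2\le1$. By (15) there are functions $g_k$ of $X$ such that

$$
u^{k+L}-u^{k-L}=4\sqrt2\,2^{(L-k)/2}A_k\,g_k,\qquad v_1(g_k)\le1,\qquad\|g_k\|_1\le2^k.
$$

Consequently,

$$
\mathbb E\|z\|_W\le10\cdot2^{-L/2}+6\cdot2^{L/2}|\Lambda[\Phi]|,\qquad\text{where}\quad\Phi:=\sum_{k\ge0}A_kb_k2^{-k}\langle g_k,y_k\rangle. \tag{16}
$$

*Step 3. Partitions adapted to the marginal laws.* Fix $k$ and put $y_k(0):=0$. Call $i$ a *jump* if $y_k(i)\ne y_k(i-1)$. There are at most $2^{k+1}$ jumps. For $I\subset\{1,\ldots,N\}$, let $\nu_k(I)$ be the number of jumps in $I$, and let $F_k(I):=\sum_{i\in I}|g_k(i)|$. With the convention $0/0:=0$, the formula

$$
m_k(I):=2^{-k}\left(\frac{\mathbb E[A_k^2F_k(I)]}{\mathbb EA_k^2}+\frac{\mathbb E[b_k^2\nu_k(I)]}{\mathbb Eb_k^2}+\mathbb E\nu_k(I)\right)
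$$

defines a nonrandom measure of total mass at most $5$.

Every nonempty interval $I$ contains a point $c(I)$ such that the parts of $I$ strictly to its left and strictly to its right each have mass at most $m_k(I)/2$. Let $\mathcal I_{k,0}$ consist of the single interval $\{1,\ldots,N\}$. Let $\mathcal I_{k,j+1}$ consist of the nonempty left and right parts of the intervals in $\mathcal I_{k,j}$. Then $\mathcal I_{k,j}$ consists of at most $2^j$ disjoint intervals, each of mass at most $5\cdot2^{-j}$.

Write $I^-:=\min I-1$. Let $y_k^j$ be equal to $y_k(I^-)$ on each $I\in\mathcal I_{k,j}$, and equal to $y_k$ elsewhere. Then $y_k^0=0$ on $\{1,\ldots,N\}$, and

$$
\langle g_k,y_k^{j+1}-y_k^j\rangle=\sum_{I\in\mathcal I_{k,j}}p_{k,I}\,r_{k,I}, \tag{17}
$$

where $p_{k,I}:=g_k(I\cap[c(I),N])$ and $r_{k,I}:=y_k(c(I))-y_k(I^-)$. We have $|p_{k,I}|\le1$ and $|r_{k,I}|\le2$, and $r_{k,I}=0$ unless $I$ contains a jump. Hence

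$$
\sum_{I\in\mathcal I_{k,j}}p_{k,I}^2\le2^k,\qquad\sum_{I\in\mathcal I_{k,j}}r_{k,I}^2\le8\cdot2^k. \tag{18}
$$

*Step 4. Estimate of $\Lambda[\Phi]$.* Let $K\in\mathbb N$. We decompose $y_k$ as

$$
y_k=y_k^{(k-K)_+}+\sum_{j=(k-K)_+}^{k+K-1}(y_k^{j+1}-y_k^j)+(y_k-y_k^{k+K}).
$$

Let $\Phi=\Phi_1+\Phi_2+\Phi_3$ be the corresponding decomposition of $\Phi$.

By (17), $|\langle g_k,y_k^{(k-K)_+}\rangle|\le2^{k-K+1}$. Therefore $|\Phi_1|\le2^{1-K}$ and $|\Lambda[\Phi_1]|\le4\cdot2^{-K}$.

In $\Phi_2$ we collect the terms with a fixed value of $j-k$. There are at most $2K$ such values. By (17), each group is the inner product of the vectors $(A_k2^{-k/2}p_{k,I})_{k,I}$ and $(b_k2^{-k/2}r_{k,I})_{k,I}$. The first is a function of $X$ and the second is a function of $Y$. By (18), their norms are at most $1$ and $\sqrt8$. So (12) gives $|\Lambda[\Phi_2]|\le48K\alpha$.

To treat $\Phi_3$, let $I\in\mathcal I_{k,k+K}$. On $I$, the function $y_k-y_k(I^-)$ is bounded by $2$ and vanishes before the first jump. The rest of $I$ splits into $\nu_k(I)$ intervals on which it is constant. Since $v_1(g_k)\le1$,

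$$
\Big|\sum_{i\in I}g_k(i)\big(y_k(i)-y_k(I^-)\big)\Big|\le2\min\{F_k(I),\nu_k(I)\}\le2\sqrt{F_k(I)\nu_k(I)}.
$$

Thus $|\Phi_3|\le2\Psi$, where

$$
\Psi:=\sum_k2^{-k}\sum_{I\in\mathcal I_{k,k+K}}A_k\sqrt{F_k(I)}\cdot b_k\sqrt{\nu_k(I)}.
$$

This is again an inner product of a function of $X$ and a function of $Y$, with norms at most $1$ and $\sqrt2$. So $|\Lambda[\Psi]|\le12\alpha$ by (12).

For $I\in\mathcal I_{k,k+K}$ we have $2^km_k(I)\le5\cdot2^{-K}$. Since $\nu_k(I)$ is integer-valued, $\mathbb P[\nu_k(I)>0]\le\mathbb E\nu_k(I)\le5\cdot2^{-K}$. The Cauchy–Schwarz inequality now gives

$$
\mathbb E\big[A_k\sqrt{F_k(I)}\big]\le(5\cdot2^{-K})^{1/2}(\mathbb EA_k^2)^{1/2},\qquad\mathbb E\big[b_k\sqrt{\nu_k(I)}\big]\le5\cdot2^{-K}(\mathbb Eb_k^2)^{1/2}.
$$

Summing over at most $2^{k+K}$ intervals, and then over $k$, we obtain

$$
\mathbb E\Psi(X,Y')\le5^{3/2}\,2^{-K/2}\le12\cdot2^{-K/2}.
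$$

It follows that

$$
|\Lambda[\Phi_3]|\le2\,\mathbb E\Psi(X,Y)+2\,\mathbb E\Psi(X,Y')\le24\alpha+48\cdot2^{-K/2}.
$$

Adding the three estimates gives $|\Lambda[\Phi]|\le72K\alpha+52\cdot2^{-K/2}$. With $K:=2L$, inequality (16) yields (3). Choosing first $L$ large and then $\alpha$ small, we see that $R^W\preceq\alpha$. The relation $\alpha\preceq R^W$ follows from Lemma A.1(i). ∎

## Appendix A. Elementary properties of $R^B$

**Lemma A.1.** *The following hold for every pair $(\mathcal A,\mathcal B)$.*

(i) $4\alpha=R^{\mathbb R}\le R^B\le2\beta$.

(ii) *If $u:B'\to B$ is linear and $\|x\|\le\|ux\|\le D\|x\|$ for all $x$, then $R^{B'}\le D\,R^B$.*

(iii) $R^{B\oplus_2B'}\le R^B+R^{B'}$.

(iv) *For a Hilbert space $H$ we have $R^H\le\min\{\rho,8\alpha\}$. If $X$ in (1) takes its values in a finite-dimensional subspace $F$, then the covariance is at most $d(F)\min\{\rho,8\alpha\}$ in modulus. In particular, $R^B\le d_N(B)\,\rho$ if $\mathcal A$ is generated by a random variable with $N$ values.*

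*Proof.* For (ii), replace $X$ by $uX/D$ and extend the finitely many values of $Y$ by the Hahn–Banach theorem. For (iii), split $X$ and $Y$ into their two components.

The covariance in (1) has the form $\sum_{i,j}a_{ij}\langle x_i,y_j\rangle$, with $a_{ij}$ as in Section 6. This gives $R^B\le2\beta$. For $B=\mathbb R$ the supremum is attained on $\pm1$-valued variables, which gives $R^{\mathbb R}=4\alpha$. Together with (ii), this proves (i).

Grothendieck's inequality, whose real constant is less than $2$ [9], gives $R^H\le2R^{\mathbb R}=8\alpha$. Expanding $X$ and $Y$ in an orthonormal basis and applying the Cauchy–Schwarz inequality gives $R^H\le\rho$. The remaining assertions of (iv) follow by restricting $Y$ to $F$ and applying (ii). ∎

**Lemma A.2.** *Let $(\mathcal A_s,\mathcal B_s)$ be countably many pairs of finite $\sigma$-fields such that the $\sigma$-fields $\mathcal A_s\vee\mathcal B_s$ are independent. Then*

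$$
R^B\Big(\bigvee_s\mathcal A_s,\bigvee_s\mathcal B_s\Big)\le\sum_sR^B(\mathcal A_s,\mathcal B_s).
$$

*Proof.* The variables $X$ and $Y$ in (1) can be approximated in $L^1$ by variables that take the same values and depend on finitely many indices $s$. So we may assume that there are only finitely many pairs.

Let $U_s$ and $V_s$ generate $\mathcal A_s$ and $\mathcal B_s$. In $\mathbb E\langle X,Y\rangle$, replace the $V_s$ one at a time by copies that are independent of everything else. Conditioning on all variables with other indices shows that the $s$th replacement changes the expectation by at most $R^B(\mathcal A_s,\mathcal B_s)$. After the last replacement the expectation equals $\langle\mathbb EX,\mathbb EY\rangle$. ∎

## Appendix B. Euclidean distortion and uniform convexity

The following fact is well known; cf. [15]. We include the short argument.

**Lemma B.1.** *If $d_n(B)=o(\log n)$, then $B$ has an equivalent uniformly convex norm.*

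*Proof.* Suppose that there is no such norm. By the theorems of Enflo [6] and James [7], for every $n$ there are $x_1,\ldots,x_n$ in the unit ball of $B$ and $y_1,\ldots,y_n$ in the unit ball of $B^*$ with

$$
\langle x_i,y_j\rangle=\tfrac12\quad\text{for }j\le i,\qquad\langle x_i,y_j\rangle=0\quad\text{for }j>i.
$$

Put $h_{ij}:=1/(i-j)$ for $i\ne j$ and $h_{ii}:=0$. By Hilbert's inequality [1], this matrix has norm at most $\pi$ on $\ell^2$. Passing to a suitable Euclidean norm on the span of the $x_i$, we obtain

$$
\frac n2(\log n-1)\le\frac12\sum_{i>j}\frac1{i-j}=\sum_{i,j}h_{ij}\langle x_i,y_j\rangle\le\pi n\,d_n(B).
$$

This contradicts the assumption for large $n$. ∎
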